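\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fI}{\mathfrak I}
\newcommand{\sP}{\mathsf P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On complex angular momentum in the few-body problem:\\ Regge trajectories of bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

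\begin{document}
\maketitle

\begin{abstract}
We continue the partial-wave Green's functions of few-body Schr\"odinger operators to complex values of the \emph{total angular momentum} $J$, at all energies below the lowest threshold. The result covers three Coulomb particles with arbitrary charges and finite masses, and any number of particles with attractive interactions of Yukawa type. The continuation is meromorphic, has finitely many poles in $\Re J\geq0$ at each energy, and satisfies Carlson's growth condition, which makes it unique. It follows that the bound states of natural parity, and for three particles those of both parities, lie on \emph{Regge trajectories}. For attractive interactions the lowest levels with even $J$ lie on one concave, real-analytic trajectory.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the Schr\"odinger operator of $N\geq3$ particles with pair interactions,
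\begin{equation}\label{H}
H=-\sum_{i=1}^N\frac1{2m_i}\Delta_{r_i}+\sum_{i<j}v_{ij}(|r_i-r_j|),
\end{equation}
with the center of mass removed. The masses are finite, and the $v_{ij}$ belong to a class containing the Coulomb and Yukawa potentials. The total angular momentum $J$ takes the values $0,1,2,\dots$. Our aim is to make it complex.

For two particles this was done by Regge \cite{Re}. There $J$ enters the radial operator only through the term $J(J+1)/r^2$. The Green's function is meromorphic in $J$ and in the energy $E$, and its poles form curves, the \emph{Regge trajectories}, which pass through the bound states.

For three particles a partial wave of parity $(-1)^J$ obeys $J+1$ coupled equations, so even the number of unknowns depends on $J$. Whether Regge's picture survives has been asked since the early 1960s \cite{Ne,Ha,OA,Dr}. The difficulty is to obtain meromorphy together with a growth bound in $J$. Without such a bound the continuation is not unique, and its poles have no meaning.

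We answer the question for bound states. Let $\Sigma$ be the bottom of the essential spectrum of $H$, and consider
\begin{align*}
&\text{three Coulomb particles with arbitrary charges and masses, or}\\
&\text{$N$ particles with attractive superpositions of Coulomb and Yukawa potentials.}
\end{align*}
The first class includes helium, $\mathrm H^-$ and $\mathrm H_2^+$. For a total family of states $\Phi_J$ of angular momentum $J$ and parity $(-1)^J$ we continue the matrix elements $(\Phi_J'|(H-E)^{-1}\Phi_J)$ from the even integers, and separately from the odd ones. The continuations are meromorphic near
\[
\{(J,E)\mid \Re J\geq0,\ \Re E<\Sigma\}.
\]
For each $E$ they have finitely many poles and satisfy Carlson's bound. The poles lie on a curve which does not depend on the states, and every eigenvalue below $\Sigma$ in these sectors lies on it. This is Theorem \ref{main}. For three particles the other parity is covered by Proposition \ref{unnatural}.

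In the attractive case we also obtain a statement about integer $J$ alone. The lowest energies $E_J$ with even $J$ lie on one concave trajectory (Theorem \ref{leading}), so that
\[
E_{J-2}+E_{J+2}\leq 2E_J,\qquad J=2,4,\dots.
\]
Concavity results for two particles can be found in \cite{GM}. An analogous property in field theory is Nachtmann's convexity \cite{Na}.

The closest earlier work is that of Hartle \cite{Ha}. He showed that a continuation of three-particle amplitudes which admits a Watson--Sommerfeld transformation is unique. His construction of such a continuation is, by his own account, not rigorous, and it leaves room for essential singularities. A continuation of the Faddeev equations at fixed angular momentum of a pair was studied in \cite{NC}; it has kinematical cuts in $J$. The growth of the number of states with $J$ has recently been discussed in perturbative conformal field theory \cite{HSV,HKO}. We know of no earlier proof that a meromorphic continuation with Carlson's bound exists for a three-body Coulomb or Yukawa system.

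Let us also say what is not proved. We do not treat energies above the threshold, and hence not the on-shell amplitudes considered in \cite{Ha}. For repulsive forces outside the three-body Coulomb case we only reach the threshold of the system in which all forces are made attractive.

The proof avoids partial-wave equations. We use the correlated Gaussians of Suzuki, Usukura and Varga \cite{SUV}. The heat semigroup and the potentials act on their parameters through the symplectic group, which is an instance of Howe duality \cite{KV}. The Born series thus becomes a series of measures on that group which do not depend on $J$. The angular momentum only selects a representation, of the kind used for products of random matrices \cite{GL}. The central observation is that a power of the connected kernel of Weinberg and van Winter \cite[Sec.~XIII.5]{RS} is absolutely continuous on the group. This yields both compactness and decay in $J$. Coulomb repulsion requires an explicit summation of the two-body series, which is carried out in the appendix.

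\section{The few-body operator at complex angular momentum}

We construct here a holomorphic family of closed operators $H_{d,J}$ on a fixed Banach space. The dimension $d$ of space can be made complex along with $J$, so we keep it as a parameter.

\subsection{Notations}

We write $\N=\{0,1,\dots\}$, $\R_+=]0,\infty[$ and $n=N-1$. The phrase ``for $E\ll0$'' means ``for all $E$ with sufficiently negative real part''. Whenever the operator $H$ is involved, $d\geq3$ is an integer.

We use the coordinates $\sqrt{m_i}\,r_i$ and identify $\R^n$ with the orthogonal complement of $(\sqrt{m_1},\dots,\sqrt{m_N})$ in $\R^N$. A configuration is then a real $n\times d$ matrix $x$. For a pair $\alpha=\{i,j\}$ let $w_\alpha\in\R^n$ be a unit vector along $e_i/\sqrt{m_i}-e_j/\sqrt{m_j}$, and let $P_\alpha=w_\alpha w_\alpha^T$. Then $r_i-r_j$ is proportional to $w_\alpha^Tx$. If two pairs share a particle, their vectors are not orthogonal. If a set of pairs forms a connected graph on $\{1,\dots,N\}$, their vectors span $\R^n$.

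We consider on $L^2(\R^{nd})$ the operator
\begin{equation}\label{class}
H=-\tfrac12\Delta-\sum_\alpha W_\alpha,\qquad
W_\alpha(x)=\int_0^\infty \e^{-s|w_\alpha^Tx|^2/2}\rho_\alpha(s)\dd s,\qquad |\rho_\alpha(s)|\leq Cs^{-1/2},
\end{equation}
with real measurable $\rho_\alpha$. The function $\e^{-\mu r}/r$, $\mu\geq0$, corresponds to $\rho(s)=(2\pi s)^{-1/2}\e^{-\mu^2/2s}$. Hence any superposition of these functions with a finite signed measure in $\mu$ is allowed. We call $\alpha$ \emph{attractive} if $\rho_\alpha\geq0$, and \emph{Coulomb} if $\rho_\alpha(s)=q_\alpha(2\pi s)^{-1/2}$ with $q_\alpha\in\R$. The main theorem uses the following assumption:
\begin{equation}\label{A}\tag{A}
\text{all pairs are attractive, or $N=3$ and each pair is attractive or Coulomb.}
\end{equation}

The letter $\cC$ denotes a partition of $\{1,\dots,N\}$ into at least two clusters. We write $\alpha\subset\cC$ if $\alpha$ lies in one cluster, and we set $W_\cC=\sum_{\alpha\subset\cC}W_\alpha$ and $H_\cC=-\frac12\Delta-W_\cC$. By the HVZ theorem \cite[Sec.~XIII.5]{RS},
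\[
\Sigma_d:=\inf\sigma_{\rm ess}(H)=\min_\cC\inf\sigma(H_\cC)\leq0 .
\]

Let $\zeta=(1,\mathrm i,0,\dots,0)\in\C^d$. For $J\in\N$ let $\cH_J$ be the set of images of the polynomial $y\mapsto(\zeta\cdot y)^J$ under all $O(d)$-equivariant linear maps from the harmonic polynomials of degree $J$ to $L^2(\R^{nd})$. It is a closed subspace which reduces $H$. For $d=3$ it consists of the states with $L^2=J(J+1)$, $L_3=J$ and the \emph{natural parity} $(-1)^J$.

\subsection{Correlated Gaussians}

Let $\cP$ be the cone of positive definite real symmetric $n\times n$ matrices. For $A\in\cP$, $u\in\R^n$ and $J\in\N$ set
\[
\phi_{A,u}(x):=(u^Tx\zeta)^J\,\e^{-\operatorname{tr}(x^TAx)/2}.
\]

\begin{lemma}\label{gauss}
The functions $\phi_{A,u}$ span a dense subspace of $\cH_J$. With $c_{d,J}=(2\pi)^{nd/2}2^JJ!$ one has
\begin{align}
\e^{-s|w_\alpha^Tx|^2/2}\phi_{A,u}&=\phi_{A+sP_\alpha,u},\label{g1}\\
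\e^{t\Delta/2}\phi_{A,u}&=\det(1+tA)^{-d/2}\,\phi_{A(1+tA)^{-1},\,(1+tA)^{-1}u},\label{g2}\\
(\phi_{A',u'}|\phi_{A,u})&=c_{d,J}\det(A+A')^{-d/2}\big(u'^T(A+A')^{-1}u\big)^J.\label{g3}
\end{align}
\end{lemma}

\begin{proof}
The first formula is obvious. For the other two, replace $(u^Tx\zeta)^J$ by $\exp(\lambda u^Tx\zeta)$, compute the Gaussian integrals using $\zeta\cdot\zeta=0$ and $\bar\zeta\cdot\zeta=2$, and compare Taylor coefficients.

The projection onto $\cH_J$ is an integral over $O(d)$, so the polynomials times $\e^{-|x|^2/2}$ which belong to $\cH_J$ are dense in it. By the first fundamental theorem of invariant theory \cite{We}, such a polynomial is a sum of products of a polynomial in $xx^T$ and a homogeneous polynomial of degree $J$ in $x\zeta$. All these functions are obtained from $\phi_{A,u}$ by differentiating in $A$ at $A=1$ and polarizing in $u$.
\end{proof}

Fix a sign $\epsilon=\pm$, called the \emph{signature}. Choose $A_0,A_0'\in\cP$ and real continuous functions $\chi,\chi'$ of parity $\epsilon$ on $S^{n-1}$. For $J\in\N$ with $(-1)^J=\epsilon$ set
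\begin{equation}\label{FJ}
\Phi_J=\int_{S^{n-1}}\chi(u)\phi_{A_0,u}\dd u,\qquad
F_J(E)=c_{d,J}^{-1}\big(\Phi_J'\big|(H-E)^{-1}\Phi_J\big),
\end{equation}
where $\Phi_J'$ is built from $A_0',\chi'$. The vectors $\Phi_J$ are total in $\cH_J$. The $F_J$ are the partial-wave Green's functions which we want to continue.

\subsection{A convolution algebra}

Let $\Gamma\subset Sp(2n,\R)$ be the semigroup generated by
\[
T(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad S_\alpha(s)=\begin{pmatrix}1&0\\sP_\alpha&1\end{pmatrix},\qquad t,s\geq0 .
\]
It is $\sigma$-compact, hence a Borel set. For $g=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)\in\Gamma$ and $A\in\cP$ set
\[
M(g,A)=a+bA,\qquad gA=(c+eA)M(g,A)^{-1}.
\]
Induction on the number of generators shows that $M(g,A)$ is invertible, that $gA\in\cP$, and that $M(gh,A)=M(g,hA)M(h,A)$. For a point $p=(A,u)$ of $\Omega:=\cP\times S^{n-1}$ we put
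\[
k(g,p)=\det M(g,A),\qquad m(g,p)=|M(g,A)^{-T}u|,\qquad gp=\Big(gA,\frac{M(g,A)^{-T}u}{m(g,p)}\Big).
\]
Thus $\Gamma$ acts on $\Omega$, and $k,m$ are multiplicative cocycles. The right-hand sides of \eqref{g1} and \eqref{g2} equal $k^{-d/2}m^J\phi_{gp}$, with $g=S_\alpha(s)$ and $g=T(t)$ respectively. Finally, let $j(g)=\det e$.

\begin{lemma}\label{cocycle}
For $g,h\in\Gamma$ and $p=(A,u)\in\Omega$ one has
\[
0<k(g,p)^{-1}\leq m(g,p)\leq1,\qquad k(g,p)\det(gA)\geq j(g)\det A,\qquad j(gh)\geq j(g)j(h)\geq1 .
\]
\end{lemma}

\begin{proof}
The matrix $M(g,A)^{-T}$ is a product of positive definite contractions. Its singular values are at most $1$ and their product is $k^{-1}$. This gives the first assertion.

In the variable $B=A^{-1}$ the generators act by $B\mapsto B+t$ and $B\mapsto B(1+sP_\alpha B)^{-1}$. Both maps preserve the order of matrices and extend continuously to $B\geq0$. The cocycle $j(g,B):=\det(cB+e)$ equals $1$ and $1+sw_\alpha^TBw_\alpha$ on the generators. Hence, for each $g\in\Gamma$, it is a nondecreasing function of $B\geq0$, and $j(g,0)=j(g)\geq1$. The cocycle identity at $B=0$ gives the third assertion. The second follows from
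\begin{equation}\label{jk}
j(g,A^{-1})=k(g,p)\det(gA)/\det A.
\end{equation}
\end{proof}

Fix a real number $D>1$. Let $\fA_D$ and $X_D$ be the Banach spaces of complex measures on $\Gamma$ and on $\Omega$, not necessarily finite, with the norms
\[
\|\mu\|_D=\int_\Gamma j(g)^{-D/2}\dd|\mu|(g),\qquad \|\xi\|=\int_\Omega(\det A)^{-D/2}\dd|\xi|(A,u).
\]
By Lemma \ref{cocycle}, $\fA_D$ is a unital Banach algebra under convolution. Set
\[
\Pi_D=\{(d,J)\in\C^2\mid \Re d>D,\ \Re d+2\Re J>D\}.
\]
For $(d,J)\in\Pi_D$, $\mu\in\fA_D$ and $\xi\in X_D$ define
\begin{equation}\label{pi}
\pi_{d,J}(\mu)\xi=\iint k(g,p)^{-d/2}\,m(g,p)^J\,\delta_{gp}\dd\mu(g)\dd\xi(p).
\end{equation}
Integrals of measures are always understood setwise.

\begin{lemma}\label{rep}
The map $\pi_{d,J}$ is a contractive unital homomorphism from $\fA_D$ to the bounded operators on $X_D$. It is norm holomorphic in $(d,J)\in\Pi_D$.
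\end{lemma}

\begin{proof}
On $\Pi_D$, Lemma \ref{cocycle} gives $|k^{-d/2}m^J|\leq k^{-D/2}$. Therefore
\[
|k^{-d/2}m^J|\det(gA)^{-D/2}\leq j(g)^{-D/2}(\det A)^{-D/2}.
\]
This proves contractivity. Cauchy's estimates, which are then uniform in $g$ and $p$, give holomorphy. The cocycle identities give multiplicativity.
\end{proof}

\subsection{A holomorphic family of closed operators}

For $\Re E<0$ we introduce the measures
\[
R(E)=\int_0^\infty\e^{Et}\delta_{T(t)}\dd t,\qquad
K_\alpha(E)=\int_0^\infty\!\!\int_0^\infty\rho_\alpha(s)\e^{Et}\delta_{S_\alpha(s)T(t)}\dd s\dd t,
\]
as well as $K=\sum_\alpha K_\alpha$ and $K_\cC=\sum_{\alpha\subset\cC}K_\alpha$. We have $j(T(t))=1$ and $j(S_\alpha(s)T(t))=1+st$. Since $D>1$, these are holomorphic functions with values in $\fA_D$, and
\begin{equation}\label{small}
\|K_\alpha(E)\|_D\leq C_D|\Re E|^{-1/2}.
\end{equation}

Holomorphy of a family of closed operators means holomorphy of the resolvent \cite[Ch.~VII]{Ka}, as for the two-body Coulomb operators in \cite{DR,DFNR}. Dense domains are not required.

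\begin{proposition}\label{family}
There is a holomorphic family of closed operators $H_{d,J}$ on $X_D$, $(d,J)\in\Pi_D$, with the following property. A number $E$ with $\Re E<0$ belongs to the resolvent set of $H_{d,J}$ if and only if $1-\pi_{d,J}(K(E))$ is invertible, and then
\begin{equation}\label{res}
(H_{d,J}-E)^{-1}=\pi_{d,J}(R(E))\big(1-\pi_{d,J}(K(E))\big)^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\pi=\pi_{d,J}$. The definitions give
\[
R(E)-R(E')=(E-E')R(E')R(E),\qquad K(E)-K(E')=(E-E')K(E')R(E).
\]
By dominated convergence, $\lambda\pi(R(-\lambda))\xi\to\xi$ vaguely as $\lambda\to+\infty$. So $\pi(R(E))$ is an injective pseudo-resolvent, that is, the resolvent of a closed operator $H^0$. The operator $\pi(K(E))(H^0-E)$ does not depend on $E$. We subtract it from $H^0$ and call the result $H_{d,J}$. Then $H_{d,J}-E=(1-\pi(K(E)))(H^0-E)$, which proves \eqref{res}. By \eqref{small}, one $E\ll0$ lies in the resolvent set for all $(d,J)$. Hence $H_{d,J}$ is closed, and holomorphic by Lemma \ref{rep}.
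\end{proof}

To compare $H_{d,J}$ with $H$ we continue \eqref{g3}. For real $y$ let $[y]_+^J=|y|^J$ and $[y]_-^J=\operatorname{sgn}(y)|y|^J$, with $0^0=1$. Set
\[
\beta_J(p',p)=\det(A+A')^{-d/2}\big[u'^T(A+A')^{-1}u\big]_\epsilon^J,\qquad \beta_J(p',\xi)=\int\beta_J(p',p)\dd\xi(p).
\]
For fixed $A'$ one has $C^{-1}\det(A+A')^{-1}\leq|(A+A')^{-1}u|\leq C$. Hence, for fixed $d$ and all $J$ with $(d,J)\in\Pi_D$,
\[
\det(A+A')^{-\Re d/2}\,|(A+A')^{-1}u|^{\Re J}\leq C^{1+|\Re J|}(\det A)^{-D/2}.
\]
So $\beta_J(p',\cdot)$ is a bounded functional on $X_D$ for $J\geq0$. Moreover, $|u_1'|^{\Re J}$ is integrable on the sphere for $\Re J>-1$. For these $J$ the functional
\begin{equation}\label{ell}
\ell_J(\xi)=\int_\Omega\int_{S^{n-1}}\chi'(u')\,\beta_J\big((A_0',u'),p\big)\dd u'\dd\xi(p)
\end{equation}
is therefore bounded and holomorphic in $(d,J)\in\Pi_D$. For $\Re J\geq-\frac12$ it satisfies $\|\ell_J\|\leq C^{1+\Re J}$.

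\begin{proposition}\label{link}
Let $d\geq3$ be an integer, $D<d$, and let $J\in\N$ with $(-1)^J=\epsilon$. For $p,p'\in\Omega$ and $E\ll0$,
\[
\big(\phi_{p'}\big|(H-E)^{-1}\phi_p\big)=c_{d,J}\,\beta_J\big(p',(H_{d,J}-E)^{-1}\delta_p\big).
\]
Likewise $F_J(E)=\ell_J\big((H_{d,J}-E)^{-1}\xi_0\big)$, where $\xi_0=\delta_{A_0}\otimes\chi(u)\dd u$.
\end{proposition}

\begin{proof}
Let $R_0=(-\frac12\Delta-E)^{-1}$ and $W=\sum W_\alpha$. By Hardy's inequality, $|w_\alpha^Tx|^{-1}R_0$ has norm $O(|\Re E|^{-1/2})$. Hence $(H-E)^{-1}=\sum_lR_0(WR_0)^l$ for $E\ll0$. In each term write $R_0=\int_0^\infty\e^{Et}\e^{t\Delta/2}\dd t$ and insert \eqref{class}. The integrals converge absolutely, because the heat kernel is positive and the same norm bound holds with $|\rho_\alpha|$ and $\Re E$. Lemma \ref{gauss} now gives
\[
(\phi_{p'}|R_0(WR_0)^l\phi_p)=c_{d,J}\,\beta_J\big(p',\pi_{d,J}(RK^l)\delta_p\big).
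\]
Summing over $l$ gives the first formula. Integrating over $u,u'$ before summing gives the second.
\end{proof}

\section{Spectral theory}

We first show that $H_{d,J}$ has discrete spectrum to the left of a threshold defined in the algebra $\fA_D$. We then compare this threshold with $\Sigma_d$ and deduce the main results.

\subsection{Connected words}

A \emph{word} is a finite sequence of pairs $\omega=(\alpha_1,\dots,\alpha_l)$. We set $K_\omega=K_{\alpha_1}\cdots K_{\alpha_l}$, and $K_\omega=1$ for the empty word. A word is \emph{connected} if its pairs form a connected graph on $\{1,\dots,N\}$. Let $\fI_D\subset\fA_D$ be the closed two-sided ideal of measures which are absolutely continuous for the Haar measure of $Sp(2n,\R)$. Let $\kappa=n(2n+1)$ be the dimension of this group.

\begin{lemma}\label{ac}
If $\omega_1,\dots,\omega_\kappa$ are connected, then $K_{\omega_1}\cdots K_{\omega_\kappa}\in\fI_D$.
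\end{lemma}

\begin{proof}
Let $\omega$ be connected. Let $\mathfrak g$ be the Lie algebra generated by $T'(0)$ and by $S_\alpha'(0)$, $\alpha\in\omega$. We claim that $\mathfrak g=\mathfrak{sp}(2n,\R)$. The matrices $Y$ with $\operatorname{diag}(Y,-Y^T)\in\mathfrak g$ form a Lie algebra $\mathfrak h$. It contains $P_\alpha$ for $\alpha\in\omega$, because $[T'(0),S_\alpha'(0)]=\operatorname{diag}(P_\alpha,-P_\alpha)$. With $Y_{\alpha\beta}=w_\alpha w_\beta^T$ and $c_{\alpha\beta}=w_\alpha\cdot w_\beta$ we have
\begin{gather*}
[P_\alpha,P_\beta]=c_{\alpha\beta}(Y_{\alpha\beta}-Y_{\beta\alpha}),\qquad
[P_\alpha,Y_{\alpha\beta}-Y_{\beta\alpha}]=Y_{\alpha\beta}+Y_{\beta\alpha}-2c_{\alpha\beta}P_\alpha,\\
[Y_{\alpha\beta},Y_{\beta\gamma}]=Y_{\alpha\gamma}-c_{\alpha\gamma}P_\beta .
\end{gather*}
The first line shows that $Y_{\alpha\beta}\in\mathfrak h$ when $\alpha,\beta\in\omega$ share a particle. By the second line and connectedness, this extends to all $\alpha,\beta\in\omega$. The $w_\alpha$ span $\R^n$, so $\mathfrak h=\mathfrak{gl}(n,\R)$. The two off-diagonal blocks of $\mathfrak{sp}(2n,\R)$ are irreducible $\mathfrak{gl}(n,\R)$-modules, and $\mathfrak g$ contains a nonzero element of each. This proves the claim.

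The measure $K_{\omega_1}\cdots K_{\omega_i}$ is the image of an absolutely continuous measure under a polynomial map of the form
\[
\Psi_i:(s_1,t_1,s_2,t_2,\dots)\mapsto S_{\alpha_1}(s_1)T(t_1)S_{\alpha_2}(s_2)T(t_2)\cdots.
\]
Let $Z_i$ be the Zariski closure in $Sp(2n,\C)$ of its image for complex parameters, and let $Z_0=\{1\}$. These varieties are irreducible. By setting parameters equal to zero we see that $Z_{i-1}U\subset Z_i$ for every complex one-parameter group $U$ occurring in $\omega_i$. If $\dim Z_{i-1}=\dim Z_i$, then $Z_{i-1}=Z_i$ is invariant under all these groups, and by the claim it is the whole group. Otherwise the dimension increases. Hence $Z_\kappa=Sp(2n,\C)$.

It follows that the differential of $\Psi_\kappa$ is surjective outside a proper algebraic subset, and so at almost every real point. Preimages of null sets are therefore null sets.
\end{proof}

\begin{lemma}\label{compact}
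Let $\mu\in\fI_D$. For $(d,J)\in\Pi_D$ the operator $\pi_{d,J}(\mu)$ is compact, and its range consists of absolutely continuous measures on $\Omega$. If $J_0\in\R$ and $(d,J_0)\in\Pi_D$, then
\[
\|\pi_{d,J}(\mu)\|\to0\qquad\text{as } |J|\to\infty,\ \Re J\geq J_0 .
\]
\end{lemma}

\begin{proof}
Let $g\in\Gamma$. Letting $A\to0$ in $k\geq1$ we get $\det a\geq1$. Hence
\[
g=\begin{pmatrix}1&0\\Q'&1\end{pmatrix}\begin{pmatrix}a&0\\0&a^{-T}\end{pmatrix}\begin{pmatrix}1&Q\\0&1\end{pmatrix}
\]
with symmetric $Q=a^{-1}b$ and $Q'=ca^{-1}$. We have $Q'=\lim_{A\to0}gA\geq0$. We also have $Q\geq0$, because $1+QA$ is invertible for all scalar $A>0$. The set where $\det b\det c=0$ is a Haar null set. So $\mu$ is carried by the open set $\mathcal U=\{Q'>0,\ \det a>0,\ Q>0\}$, on which $(Q',a,Q)$ are coordinates. For $g\in\mathcal U$,
\[
gA=Q'+a^{-T}(A^{-1}+Q)^{-1}a^{-1},\qquad M(g,A)^{-T}=a^{-T}(1+AQ)^{-1}.
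\]
These formulas give a meaning to \eqref{pi} on all of $\mathcal U$.

Fix $d$ and $\Re J$, and let $g$ vary in a compact subset of $\mathcal U$. Then $gA$ stays in a compact subset of $\cP$, uniformly in $A$. Write $(1+AQ)^{-1}u=\lambda v$ with $\lambda>0$ and $|v|=1$. Conjugation by $Q^{1/2}$ shows that $C^{-1}\det(1+QA)^{-1}\leq\lambda\leq C$. Consequently
\begin{equation}\label{local}
\big|\det(1+QA)^{-d/2}\lambda^J\big|\leq C\det(1+QA)^{-D/2}\leq C'(\det A)^{-D/2}.
\end{equation}
Thus $\pi_{d,J}(\delta_g)$ is bounded, locally uniformly in $g\in\mathcal U$ and uniformly in $\Im J$. We can approximate $\mu$ in $\fA_D$ by its restrictions to compact subsets of $\mathcal U$, and these in total variation by smooth densities supported in a slightly larger compact set. This approximates $\pi_{d,J}(\mu)$ in norm, uniformly in $\Im J$, by operators $\pi_{d,J}(f)$, where $f$ stands for $f\dd Q'\dd a\dd Q$ with $f\in C_{\rm c}^\infty(\mathcal U)$.

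For fixed $p$ and $Q$ set $B=(A^{-1}+Q)^{-1}$. The map
\[
(Q',a)\mapsto(Q'+a^{-T}Ba^{-1},\,a^{-T}v)\in\cP\times(\R^n\setminus\{0\})
\]
is a submersion. It depends smoothly on $(B,v)$, and these stay in a compact set since $0\leq B\leq Q^{-1}$. It therefore sends $(\det a)^{-d/2}f\dd Q'\dd a$ to a density $h_{p,Q}$, and the $h_{p,Q}$ are bounded in $C^1$ and have a common compact support. The measure $\pi_{d,J}(f)\delta_p$ has the density
\[
(A',u')\mapsto\int\det(1+QA)^{-d/2}\lambda^J\int_0^\infty h_{p,Q}(A',ru')\,r^{J+n-1}\dd r\dd Q .
\]
By \eqref{local}, $\pi_{d,J}(f)$ maps the unit ball of $X_D$ to a set of densities which is bounded in $C^1$ and has a common compact support. So it is compact, by the Arzel\`a--Ascoli theorem. An integration by parts in $r$ shows that its norm is $O(|\Im J|^{-1})$.

This proves the first two assertions, and the decay along vertical lines. In the half-plane $\Re J\geq J_0$ the function $J\mapsto\pi_{d,J}(\mu)$ is bounded and holomorphic. It is the Poisson integral of its boundary values, and so it tends to zero in the whole half-plane.
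\end{proof}

\subsection{Discrete spectrum}

Let $\tau_D$ be the supremum of all $\tau\leq0$ such that $1-K_\cC(E)$ is invertible in $\fA_D$ for every $\cC$ and every $E$ with $\Re E<\tau$. By \eqref{small}, $\tau_D>-\infty$.

\begin{theorem}\label{fredholm}
\begin{enumerate}
\item[(i)] The resolvent $(H_{d,J}-E)^{-1}$ is meromorphic in $(d,J,E)$ on the set $\Pi_D\times\{\Re E<\tau_D\}$. The subset where $E\in\sigma(H_{d,J})$ is locally the zero set of a holomorphic function.
\item[(ii)] For each $(d,J)\in\Pi_D$, the spectrum of $H_{d,J}$ in $\Re E<\tau_D$ consists of isolated eigenvalues of finite algebraic multiplicity. The eigenvectors are absolutely continuous measures.
\item[(iii)] Let $J_0\in\R$, $(d,J_0)\in\Pi_D$ and $\Re E<\tau_D$. Then $E\in\sigma(H_{d,J})$ for only finitely many $J$ with $\Re J\geq J_0$. The resolvent stays bounded as $|J|\to\infty$ in this half-plane.
\end{enumerate}
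\end{theorem}

\begin{proof}
For $E\ll0$ the sum of $\|K_\omega\|_D$ over all words converges. Let $L(E)$ be the sum of the $K_\omega$ over the words which are not connected. The element $(1-K_\cC)^{-1}$ is the sum over the words whose partition into connected components refines $\cC$. By M\"obius inversion, $L$ is a linear combination of the $(1-K_\cC)^{-1}$ with constant coefficients. Hence $L$ extends holomorphically to $\Re E<\tau_D$. The same is true of
\[
I=1-L(1-K),\qquad I'=1-(1-K)L .
\]
For $E\ll0$, $I$ is the sum over the connected words which become disconnected when their last letter is removed. The same holds for $I'$ with the first letter. By Lemma \ref{ac}, $I^\kappa$ and $I'^\kappa$ belong to $\fI_D$ for $E\ll0$. As $\fI_D$ is closed, analytic continuation extends this to $\Re E<\tau_D$. Moreover,
\begin{equation}\label{param}
(1+I+\dots+I^{\kappa-1})L(1-K)=1-I^\kappa,\qquad (1-K)L(1+I'+\dots+I'^{\kappa-1})=1-I'^\kappa .
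\end{equation}

By Lemma \ref{compact}, $1-\pi_{d,J}(K(E))$ is thus a holomorphic family of Fredholm operators. It is invertible for $E\ll0$, whatever $(d,J)$ is. The analytic Fredholm theorem and Proposition \ref{family} give (i) and the first part of (ii). An eigenvector has the form $\pi_{d,J}(R)\xi$ with $\xi=\pi_{d,J}(K)\xi$. By \eqref{param} it equals $\pi_{d,J}(RI^\kappa)\xi$, which is absolutely continuous.

In the situation of (iii), the operators $\pi_{d,J}(I^\kappa)$ and $\pi_{d,J}(I'^\kappa)$ have norm at most $\frac12$ for large $|J|$. Then \eqref{param} shows that $1-\pi_{d,J}(K)$ has a uniformly bounded inverse. By the analytic Fredholm theorem in the variable $J$, the exceptional values are discrete in the open half-plane $\{J\mid(d,J)\in\Pi_D\}$. Only finitely many of them can therefore satisfy $\Re J\geq J_0$.
\end{proof}

\subsection{The threshold}

\begin{proposition}\label{threshold}
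Assume \eqref{A}. Let $d\geq3$ be an integer and $\tau<\Sigma_d$. Then $\tau_D\geq\tau$ for all $D<d$ sufficiently close to $d$.
\end{proposition}

\begin{proof}
We treat each $\cC$ separately. If $N=3$, then $\cC$ contains at most one pair. When this is a Coulomb pair with $q_\alpha<0$, Proposition \ref{coulomb} shows that $1-K_\cC(E)$ is invertible for all $\Re E<0$. We may therefore assume that all pairs in $\cC$ are attractive.

For real $E<0$ let $\Lambda(D,E)=\sum_{l\geq0}\|K_\cC(E)^l\|_D$. This is a sum of integrals of the functions
\[
\e^{E(t_1+\dots+t_l)}j(g)^{-D/2},\qquad g=S_{\alpha_l}(s_l)T(t_l)\cdots S_{\alpha_1}(s_1)T(t_1),
\]
against positive measures. So $\Lambda$ is nonincreasing in $D$ and nondecreasing in $E$, and the set where it is finite is convex. Since $|K_\cC(E)|\leq K_\cC(\Re E)$, it is enough to prove that $\Lambda(D,\tau)<\infty$ for some $D<d$.

Let $\theta_i=t_1+\dots+t_i$, and let $\mathsf b$ be a Brownian motion in $\R^{nd}$. If the density of $\mathsf b(0)$ is proportional to $\e^{-\operatorname{tr}(x^TAx)/2}$, then \eqref{g1} and \eqref{g2} with $J=0$, together with \eqref{jk}, give
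\[
\mathbb E\prod_{i=1}^l\e^{-s_i|w_{\alpha_i}^T\mathsf b(\theta_i)|^2/2}=j(g,A^{-1})^{-d/2}.
\]
Letting $A^{-1}\to0$ we get the same identity with $\mathsf b(0)=0$ and $j(g)$. We write $\e^{E\theta_l}=|E|\int_{\theta_l}^\infty\e^{Et}\dd t$ and sum over $l$. This yields
\[
\Lambda(d,E)=|E|\int_0^\infty\e^{Et}\;\mathbb E\exp\Big(\int_0^tW_\cC(\mathsf b(\theta))\dd\theta\Big)\dd t .
\]
The potential $W_\cC$ is in the Kato class. Hence the expectation is the value at $0$ of the continuous function $\e^{-tH_\cC}1$, and
\[
\lim_{t\to\infty}t^{-1}\ln\|\e^{-tH_\cC}\|_{L^\infty\to L^\infty}=-\inf\sigma(H_\cC),
\]
see \cite[Secs.~B.3 and B.5]{Si}. Thus $\Lambda(d,\tau')<\infty$ for $\tau<\tau'<\Sigma_d$. By \eqref{small} we also have $\Lambda(2,E_1)<\infty$ for some $E_1<0$. A point close to $(d,\tau')$ on the segment joining it to $(2,E_1)$ gives the required $D$.
\end{proof}

\subsection{Green's functions and Regge trajectories}

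We can now prove the main result. Recall that $F_J$ is defined in \eqref{FJ}.

\begin{theorem}\label{main}
Assume \eqref{A}. Let $d\geq3$ be an integer and $\tau<\Sigma_d$. There exist $\eta>0$ and a complex analytic curve $\cR$, possibly empty, in
\[
\mathcal O=\{(J,E)\in\C^2\mid\Re J>-\eta,\ \Re E<\tau\}
\]
with the following properties.
\begin{enumerate}
\item[(i)] The curve $\cR$ meets each line $E=\mathrm{const}$ in a finite set, and each line $J=\mathrm{const}$ in a discrete set.
\item[(ii)] For every choice of $\epsilon,A_0,A_0',\chi,\chi'$ there is a meromorphic function $F$ on $\mathcal O$, holomorphic outside $\cR$, such that
\[
F(J,\cdot)=F_J\qquad\text{for all }J\in\N\text{ with }(-1)^J=\epsilon .
\]
For each $E$ there is a constant $C$ such that $|F(J,E)|\leq C^{1+\Re J}$ for large $|J|$.
\item[(iii)] The function $F$ is uniquely determined by these conditions.
\item[(iv)] Let $J_0\in\N$, and let $E_0<\tau$ be an eigenvalue of $H$ in $\cH_{J_0}$. Then there are an integer $r\geq1$ and a nonconstant function $\cE$, holomorphic near $0$, such that $\cE(0)=E_0$ and the curve $z\mapsto(J_0+z^r,\cE(z))$ lies in the polar set of one of the functions $F$.
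\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{threshold} we can choose $D\in]d-1,d[$ with $\tau_D\geq\tau$. Let $\eta=(d-D)/4$, so that $(d,-\eta)\in\Pi_D$. Set
\[
\cR=\{(J,E)\in\mathcal O\mid E\in\sigma(H_{d,J})\},\qquad F(J,E)=\ell_J\big((H_{d,J}-E)^{-1}\xi_0\big).
\]
Theorem \ref{fredholm} and the properties of \eqref{ell} give (i), the meromorphy and the bound. For integer $J$ of signature $\epsilon$, the functions $F(J,\cdot)$ and $F_J$ are meromorphic in $\Re E<\tau$. They agree for $E\ll0$ by Proposition \ref{link}, and hence everywhere. This proves (ii).

For fixed $E$, the difference of two such continuations, multiplied by $C^{-J}$, is bounded and holomorphic in a right half-plane. It vanishes on an arithmetic progression, and so it vanishes identically by Carlson's theorem. This proves (iii).

For (iv), choose $\Phi_{J_0}=\Phi_{J_0}'$ not orthogonal to the eigenspace. Then $F_{J_0}$ has a pole at $E_0$, so $F$ is not holomorphic at $(J_0,E_0)$. The polar set of $F$ is therefore an analytic curve through this point. It is contained in $\cR$, so by (i) neither $J$ nor $E$ is constant on any of its branches. Puiseux's theorem gives the parametrization.
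\end{proof}

For three particles in $\R^3$ the remaining sectors are those with $L^2=J(J+1)$, $L_3=J$, $J\geq1$ and parity $(-1)^{J+1}$. We denote them by $\tilde\cH_J$. They reduce to the previous case by a shift of dimension, a phenomenon known as interdimensional degeneracy \cite{HS}. Their threshold is the lowest $p$-wave energy of a pair, which equals $\Sigma_5$.

\begin{proposition}\label{unnatural}
Let $N=3$ and $d=3$. There is a total family in $\tilde\cH_J$ whose matrix elements of $(H-E)^{-1}$ are, up to a positive factor depending on $J$, the functions $F_{J-1}$ for $d=5$. Hence, under \eqref{A}, Theorem \ref{main} applies to these sectors with $\Sigma_d$ replaced by $\Sigma_5$ and $J$ by $J-1$.
\end{proposition}

\begin{proof}
Let $z=x\zeta\in\C^2$, and let $h\in\R^2$ be the third column of $x$. Set
\[
\mathsf p_u(x)=(z_1h_2-z_2h_1)(u\cdot z)^{J-1},\qquad\tilde\phi_{A,u}=\mathsf p_u\,\e^{-\operatorname{tr}(x^TAx)/2}.
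\]
The factor $z_1h_2-z_2h_1$ is proportional to the determinant of $\zeta$ and the two rows of $x$. The first fundamental theorem for $SO(3)$ shows, as in Lemma \ref{gauss}, that the $\tilde\phi_{A,u}$ are total in $\tilde\cH_J$.

The polynomial $\mathsf p_u$ is holomorphic in $z$ and linear in $h$. It is therefore unchanged by convolution with a centered Gaussian probability measure of covariance $B\otimes1$, $B\in\cP$. Also $\mathsf p_u(Mx)=\det M\,\mathsf p_{M^Tu}(x)$. Together these facts give \eqref{g2} for $\tilde\phi$ with $d=5$, and \eqref{g1} is unchanged. In the scalar product, the substitution $x\mapsto(A+A')^{-1/2}x$ produces the factor $\det(A+A')^{-5/2}$ and reduces us to $A+A'=1$. Integration over $h$ then gives a multiple of $|z|^2$. This factor is radial, so it only changes the remaining integral by a positive constant. Thus \eqref{g3} holds with $(5,J-1)$ in place of $(d,J)$, up to a constant. The two Born series now agree term by term.
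\end{proof}

\begin{remark}
For three Coulomb particles let $q=\max(0,\max_\alpha q_\alpha)$. Then $\Sigma_3=-q^2/2$, and Proposition \ref{coulomb} gives $\tau_D\geq4\Sigma_3/(D-1)^2$ for all $D>1$. For $d=3$ the function $F$ is thus meromorphic on the explicit domain
\[
\Re J>-1,\qquad \Re E<\Sigma_3/\min(1,1+\Re J)^2 .
\]
\end{remark}

\begin{remark}
Without \eqref{A}, the proof of Proposition \ref{threshold} applies to the majorants $|\rho_\alpha|$. So Theorem \ref{main} holds for every operator \eqref{class}, if $\Sigma_d$ is replaced by the threshold of the system defined by $|\rho_\alpha|$.
\end{remark}

\begin{remark}
By Theorem \ref{fredholm}, $F$ is also meromorphic in $d$. The bound states thus have algebroid continuations in the dimension of space as well. Such continuations are used in dimensional scaling \cite{HS}.
\end{remark}

\subsection{The leading trajectory}

Theorem \ref{main} provides a branch through each bound state. For attractive forces we can show that one analytic branch joins the lowest states of all even $J$. For $J\in\N$ let $E_J$ be the smaller of $\Sigma_d$ and the bottom of the spectrum of $H$ in $\cH_J$.

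\begin{theorem}\label{leading}
Let all pairs be attractive, and let $d\geq3$ be an integer. There is a concave nondecreasing function $\cE:[0,\infty[\to]-\infty,\Sigma_d]$ such that
\begin{enumerate}
\item[(i)] $E_J=\cE(J)$ for even $J\in\N$, and $E_J\geq\cE(J)$ for odd $J\in\N$;
\item[(ii)] $\cE$ is real-analytic on the interval where $\cE(J)<\Sigma_d$. There $\cE(J)$ is an eigenvalue of $H_{d,J}$ on $X_D$, for $D<d$ close to $d$.
\end{enumerate}
In particular, $E_{J-2}+E_{J+2}\leq2E_J$ for even $J\geq2$, and $E_{J-1}+E_{J+1}\leq2E_J$ for odd $J$.
\end{theorem}

\begin{proof}
Fix $\tau<\Sigma_d$ and $D<d$ with $\tau_D\geq\tau$. We take $\epsilon=+$ and restrict all operators to measures which are even in $u$; equivalently, we identify $u$ with $-u$. For real $J\geq0$ let $G_J(E)$ be the resolvent of $H_{d,J}$ on this space. Let $\cE_\tau(J)$ be the smaller of $\tau$ and the infimum of the real part of the spectrum.

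\emph{Step 1: the lowest pole.} The Born series shows that $G_J(E)$ preserves positivity for real $E\ll0$. On a Banach lattice such a resolvent stays positive for all real $E$ below the infimum of the real part of the spectrum, and this infimum, if finite, belongs to the spectrum \cite[Prop.~3.11.2]{ABHN}. Suppose that $\cE_\tau(J)<\tau$. By Theorem \ref{fredholm}, $\cE_\tau(J)$ is a pole of some order $r$. Then
\[
\sP_J=\lim_{E\nearrow\cE_\tau(J)}(\cE_\tau(J)-E)^rG_J(E)
\]
is a nonzero positive operator of finite rank. Its range consists of eigenvectors, hence of absolutely continuous measures. We claim that
\begin{equation}\label{sym}
\sP_J\xi=\int\sP_J\delta_p\dd\xi(p),\qquad\beta_J(p',\sP_J\delta_p)=\beta_J(p,\sP_J\delta_{p'}).
\end{equation}
Each identity defines a norm closed linear space of operators. By analytic continuation it suffices to check them for $G_J(E)$ with $E\ll0$. The first is then clear from \eqref{pi}. For the second, note that
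\[
\beta_J\big(p',\pi_{d,J}(\delta_g)\delta_p\big)=(\det Y)^{-d/2}|u'^TY^{-1}u|^J,
\]
with $Y=A+A'+tAA'$ for $g=T(t)$ and $Y=A+A'+sP_\alpha$ for $g=S_\alpha(s)$. Both expressions are symmetric in $p,p'$, and the Born series is invariant under reversal of the order of its factors. This proves \eqref{sym}.

By \eqref{sym} there is $p'$ with $\sP_J\delta_{p'}\neq0$. For every $p$ the function $\beta_J(p,\cdot)$ is positive almost everywhere, so $\beta_J(p',\sP_J\delta_p)=\beta_J(p,\sP_J\delta_{p'})>0$. Hence $\sP_J\delta_p\neq0$ for all $p$, and
\begin{equation}\label{strict}
\beta_J(p,\sP_J\delta_p)>0\ \text{ for all }p,\qquad\sP_J\xi\neq0\ \text{ for all nonzero }\xi\geq0 .
\end{equation}
In particular $\sP_J^2\neq0$. So $r=1$, and $\sP_J$ is the Riesz projection.

\emph{Step 2: concavity and (i).} For $p=(A,u)$ and $E\ll0$ the Born series gives
\begin{equation}\label{laplace}
\beta_J(p,G_J(E)\delta_p)=\int y^J\e^{E\theta}\dd\mu_p(y,\theta).
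\end{equation}
Here $\theta$ is the sum of the time variables, and $\mu_p$ is a positive measure on $[0,\|A^{-1}\|]\times[0,\infty[$ which does not depend on $J$, $E$ or $D$. Let $a_p(J)$ be the abscissa of convergence in $E$. It is concave in $J$ by H\"older's inequality, and nondecreasing because $y$ is bounded. By Landau's theorem, a finite abscissa is a singular point of \eqref{laplace}. Together with \eqref{strict} this gives $\min(a_p(J),\tau)=\cE_\tau(J)$. Since $\tau$ was arbitrary, the function
\[
\cE(J):=\min(a_p(J),\Sigma_d)
\]
does not depend on $p$. It is concave and nondecreasing.

For even $J$, \eqref{laplace} equals $c_{d,J}^{-1}(\phi_p|(H-E)^{-1}\phi_p)$ by Proposition \ref{link}. So $a_p(J)$ is the bottom of the support of the spectral measure of $\phi_p$. For odd $J$ the Born series of this matrix element is dominated by \eqref{laplace}, so the support lies in $[a_p(J),\infty[$. As the $\phi_p$ are total, (i) follows.

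\emph{Step 3: analyticity.} Let $\cE(J)<\tau$ and $\cE(J')<\tau$. If $\xi$ is real and $\sP_J\xi=\xi$, then $\sP_J|\xi|-|\xi|$ is positive and is annihilated by $\sP_J$. It vanishes by \eqref{strict}. The real part of the range of $\sP_J$ is thus a finite-dimensional sublattice, and has a basis of mutually singular positive measures $\xi_1,\dots,\xi_\nu$.

For real $E\ll0$, the integrands defining $G_{J'}(E)$ and $G_J(E)$ differ only by the positive factor $m^{J'-J}$. Also $G_J(E)\xi_i$ is a multiple of $\xi_i$. Hence $G_{J'}(E)$ preserves the closed subspace of measures which are absolutely continuous with respect to $\xi_i$. By analytic continuation, so does $\sP_{J'}$. The measures $\sP_{J'}\xi_i$ are therefore mutually singular, and they are nonzero by \eqref{strict}. So the rank of $\sP_{J'}$ is at least $\nu$. Exchanging $J$ and $J'$, we see that the ranks are equal.

For complex $J'$ near $J$, the eigenvalues of $H_{d,J'}$ near $\cE(J)$ have total multiplicity $\nu$, and their mean is holomorphic in $J'$ \cite[Ch.~VII, \S1]{Ka}. The function $\cE$ is continuous at $J$. For $J>0$ this follows from concavity. For $J=0$ it follows from monotonicity and the presence of these eigenvalues. So for real $J'\geq0$ near $J$, the number $\cE(J')$ is one of these eigenvalues, and it has multiplicity $\nu$. It therefore equals their mean, which proves (ii).
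\end{proof}

\appendix

\section{The Born series of a Coulomb pair}

Let $\alpha$ be a Coulomb pair. In this appendix we write $q$, $S$ and $K$ for $q_\alpha$, $S_\alpha$ and $K_\alpha(E)$. We reduce the series $\sum K^l$ to a Volterra equation in one variable, in which the sign of $q$ can be exploited. Throughout, $\Re E<0$ and
\[
\gamma_0:=\max(q,0)\,(-2\Re E)^{-1/2}.
\]

\subsection{Reduction to a Volterra equation}

The matrices $Z(y)=\left(\begin{smallmatrix}1&y(1-P_\alpha)\\0&1\end{smallmatrix}\right)$ commute with $T(t)$ and $S(s)$. A multiplication of $2\times2$ matrices gives
\begin{equation}\label{braid}
S(a)T(b)S(c)=T(t)S(s)T(t')Z(stt'),\qquad s=a+c+abc,\quad t=\frac{bc}s,\quad t'=\frac{ab}s .
\end{equation}
This change of variables is a diffeomorphism of $\R_+^3$. It satisfies $b=t+t'+stt'$ and $b\dd a\dd b\dd c=s\dd t\dd s\dd t'$, and hence
\begin{equation}\label{jac}
(ac)^{-1/2}\dd a\dd b\dd c=(tt')^{-1/2}\dd t\dd s\dd t' .
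\end{equation}

Let $\mathfrak M$ be the commutative Banach algebra of finite measures on $\{Z(y)\mid y\geq0\}$. It acts isometrically on $L^1(\R_+)$ by convolution. Integrals and derivatives of $\mathfrak M$-valued functions are taken in the strong sense for this action. For such a function $f$ on $\R_+$ we set
\[
\mathcal Af(y)=\frac1y\int_0^yf(y')\dd y',\qquad
[f]=\frac q{\sqrt{2\pi}}\int_{\R_+^3}s^{1/2}\e^{E(t+t')}\,\delta_{T(t)S(s)T(t')}\,f(stt')\,R(E)\dd t\dd s\dd t' .
\]
The products in the last integrand are convolutions on the group. The symbol $*$ denotes convolution in the variable $y\in\R_+$. Finally, let
\[
f_0(y)=q(2\pi y)^{-1/2}\e^{Ey}\delta_{Z(y)} .
\]

\begin{lemma}\label{volterra}
One has $K^2=[f_0]$ and $K[f]=[f_0*\mathcal Af]$, whenever the integrands are positive or the integrals converge absolutely.
\end{lemma}

\begin{proof}
By definition,
\[
K^2=\frac{q^2}{2\pi}\int(ac)^{-1/2}\e^{Eb}\delta_{S(a)T(b)S(c)}R(E)\dd a\dd b\dd c .
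\]
The first identity follows from \eqref{braid} and \eqref{jac}. In $K[f]$, rename the variables of $[f]$ as $(t_1,c,t_2)$. Let $b$ be the sum of $t_1$ and the time variable of $K$, and integrate over $t_1\in]0,b[$. We get
\[
K[f]=\frac{q^2}{2\pi}\int bc\,(ac)^{-1/2}\e^{E(b+t_2)}\delta_{S(a)T(b)S(c)T(t_2)}\,\mathcal Af(bct_2)\,R(E)\dd a\dd b\dd c\dd t_2 .
\]
We pass from $(a,b,c)$ to $(t,s,t_3)$ by \eqref{braid}, so that $bc=st$. Then we set $t'=t_2+t_3$ and $y'=stt_3$. Since $st(tt_3)^{-1/2}\dd t_3=s^{1/2}y'^{-1/2}\dd y'$ and $stt_2=stt'-y'$, the result is $[f_0*\mathcal Af]$.
\end{proof}

Define $f_{l+1}=f_0*\mathcal Af_l$. By induction, $\|f_l(y)\|\leq C^{l+1}y^{(l-1)/2}/l!$. So $f=\sum_lf_l$ is strongly continuous on $\R_+$, is $O(y^{-1/2})$ near $0$, and solves
\begin{equation}\label{veq}
f=f_0+f_0*\mathcal Af .
\end{equation}

\subsection{Growth of the solution}

\begin{lemma}\label{growth}
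For every $\gamma>\gamma_0$ one has $\|f(y)\|=O(y^{\gamma-1})$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Let $h=\mathcal Af$ and $\psi(y)=\int_0^y\|f\|$. We split the convolution in \eqref{veq} at $y/2$ and use the exponential decay of $f_0$. This gives $\|f(y)\|\leq C(1+\psi(y))/y$ for $y\geq2$. By Gronwall's lemma, $f=O(y^{\beta-1})$ for some $\beta\geq\gamma$.

Assume this bound for a given $\beta\geq\gamma$. As $\beta>0$, we have $h=O(y^{\beta-1})$ and $h'=(f-h)/y=O(y^{\beta-2})$. Let $\nu=\int_0^\infty f_0\in\mathfrak M$. Splitting the convolution again, we obtain
\[
r(y):=f(y)-\nu h(y)=\int_0^{y/2}f_0(y')\big(h(y-y')-h(y)\big)\dd y'+O(\e^{-cy})=O(y^{\beta-2}).
\]
The equation $(yh)'=\nu h+r$ has the solution
\[
yh(y)=y^\nu h(1)+\int_1^y(y/y')^\nu r(y')\dd y' .
\]
The measure $\nu$ has an integrable density. By Gelfand theory for $L^1(\R_+)$, its spectrum is contained in the closure of the range of its Laplace transform,
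\[
\big\{q\,(2(z-E))^{-1/2}\ \big|\ \Re z\geq0\big\}.
\]
These numbers have real part at most $\gamma_0$. Hence $\|y^\nu\|\leq Cy^\gamma$ for $y\geq1$. It follows that $h$, and therefore $f$, is $O(y^{\beta'-1})$ with $\beta'=\max(\gamma,\beta-\frac12)$. After finitely many steps we reach $\beta=\gamma$.
\end{proof}

\subsection{Invertibility}

\begin{proposition}\label{coulomb}
Let $D>1$, $\Re E<0$ and $\gamma_0<(D-1)/2$. Then $1-K_\alpha(E)$ is invertible in $\fA_D$. In particular, for $q_\alpha\leq0$ this holds whenever $\Re E<0$.
\end{proposition}

\begin{proof}
Choose $\gamma\in]\gamma_0,(D-1)/2[$. By Lemma \ref{growth}, $\|f(y)\|\leq C(y^{\gamma-1}+y^{\gamma'-1})$ on $\R_+$, where $\gamma'=\min(\gamma,\frac12)$. If $t''$ denotes the variable of $R(E)$, then $j=1+s(t'+t'')$ on the matrices occurring in $[f]$. The contribution of $y^{\gamma-1}$ to $\|[f]\|_D$ is at most a constant times
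\begin{align*}
&\int_{\R_+^4}\frac{s^{\gamma-1/2}(tt')^{\gamma-1}\e^{(t+t'+t'')\Re E}}{(1+s(t'+t''))^{D/2}}\dd s\dd t\dd t'\dd t''\\
&\qquad=C\int_{\R_+^3}\frac{(tt')^{\gamma-1}\e^{(t+t'+t'')\Re E}}{(t'+t'')^{\gamma+1/2}}\dd t\dd t'\dd t''<\infty .
\end{align*}
The same holds for $\gamma'$. Next, replace $q,E$ by $|q|,\Re E$. The resulting positive measures $[f_l]=K^{l+2}$ are carried by $\Gamma$, and the sum of their integrands dominates that of the original $[f]$. Hence $[f]$ is carried by $\Gamma$ and belongs to $\fA_D$. The integral defining $K[f]$ converges absolutely by Lemma \ref{cocycle}. Lemma \ref{volterra} and \eqref{veq} now give
\[
(1-K)(1+K+[f])=1-[f_0]+[f]-[f_0*\mathcal Af]=1 .
\]

The same argument shows that $1-\lambda K$ has a right inverse for each $\lambda\in[0,1]$. The set of $\lambda$ for which it is invertible is open and contains $0$. It is also closed. Indeed, if invertible elements $x_i$ converge to $x$ and $xy=1$, then $x_iy$ is invertible for large $i$, and so are $y$ and $x$. Therefore $1-K$ is invertible.
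\end{proof}

\end{document}
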